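\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Cfb}{C_{\mathrm{FB}}}
\newcommand{\Cst}{C_{\mathrm{st}}}
\newcommand{\Csc}{C_{\mathrm{sc}}}
\newcommand{\Ch}{C_{\mathrm{help}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Stationary Inputs and the Strong Converse for Channels\\
with Feedback: A Sharp Memory Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim expressed the feedback capacity of the channel
$Y_n=g(X_{n-m}^n,Z_{n-m}^n)$ with stationary ergodic noise as a limit of
maximized directed informations, and asked whether stationary or Markov
inputs are optimal. We answer this question for all finite alphabets. For
every ergodic noise, the capacity is the supremum of the directed
information rate over stationary Markov inputs. The maximum over
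\emph{all} stationary inputs equals the capacity with side information of
vanishing rate. We find the exact growth of the predictive information
$J_n=I(Z_{-\infty}^0;Z_1^n)$ at which the two can differ. If
\[
\liminf_{n\to\infty}\frac{J_n}{\log n}<1,
\]
then for every $g$ they agree, the strong converse holds, and the capacity
is computable. The constant $1$ cannot be improved. For mixing noise with
$J_n\sim\log n$, the stationary formula and the strong converse can fail
by an arbitrarily large factor, and no algorithm approximates the feedback
capacity, although the nonfeedback capacity remains computable. The proofs
rest on an encoder that guesses the past of the noise and restarts when
the guess stops paying, and on a hierarchy of keys that defeats all such
guessing.
\end{abstract}

\section{Introduction}

Shannon~\cite{Shannon48,Shannon56} showed that a discrete memoryless
channel has capacity $\max_{p(x)}I(X;Y)$, with or without feedback. Three
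further facts complete this answer. A stationary input attains the
capacity, the capacity can be computed, and the probability of error tends
to one at every higher rate~\cite{Wolfowitz}. For channels with memory and
no feedback there is a large theory of such questions; see
Feinstein~\cite{Feinstein}, Gray and Ornstein~\cite{GO},
Kieffer~\cite{Kieffer}, and Chen and Siegel~\cite{ChenSiegel}.

With feedback, mutual information is replaced by the directed information
of Massey~\cite{Massey},
\[
I(X^n\to Y^n)=\sum_{i=1}^n I(X^i;Y_i|Y^{i-1}).
\]
Coding theorems in these terms were given by Kramer~\cite{Kramer},
Tatikonda and Mitter~\cite{TM}, and Permuter, Weissman, and
Goldsmith~\cite{PWG}. Kim~\cite{Kim08} treated the channels
\begin{equation}\label{eq:channel}
Y_i=g(X_{i-m}^i,Z_{i-m}^i),\qquad i>m,
\end{equation}
where the first $m$ outputs are blank and the noise $Z$ is any stationary
ergodic process independent of the message. He proved that
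\begin{equation}\label{eq:kim}
\Cfb=\lim_{n\to\infty}C_n=\sup_n C_n,\qquad
C_n=\frac1n\max_{p(x^n\|y^{n-1})}I(X^n\to Y^n).
\end{equation}
He also observed that \eqref{eq:kim} gives no way to compute the capacity,
and he left open whether a stationary or Markov input is asymptotically
optimal.

That question has been answered for channels with additional structure.
These include several classes of finite-state
channels~\cite{YKT,ChenBerger,Trapdoor,SPP}, surveyed in~\cite{Survey},
and Gaussian channels~\cite{Kim10,FaySabag,SuXuHan}. In the other
direction, there are uncomputability results for finite-state channels
without feedback~\cite{Elkouss} and with feedback~\cite{GBSP,Majumdar}.
For general ergodic noise we know of no result on stationary inputs,
computability, or the strong converse with feedback. The goal of this
paper is to settle these three questions for the
class~\eqref{eq:channel}.

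Throughout, all alphabets are finite, logarithms are natural, and the noise
is a two-sided process with law $\mu$. A feedback code of length $n$ and
rate $R$ has a message $W$ that is uniform on at least $e^{nR}$ values,
inputs $X_i(W,Y^{i-1})$, and a decoder $\hat W(Y^n)$. We compare $\Cfb$
with three other quantities.

The \emph{strong converse capacity} $\Csc$ is the supremum of the rates of
code sequences with $\limsup_n\Pr(\hat W=W)>0$. The strong converse is the
statement $\Csc=\Cfb$.

Next, suppose that before transmission both terminals are told a function
$V$ of the whole noise sequence, taking at most $e^{n\delta}$ values
(cf.~\cite{LapidothMarti}). The limit of the resulting capacity as
$\delta\to0$ is denoted by $\Ch$.

Finally, a \emph{stationary input} is a stationary law $\nu$ of
$(X_i,Z_i)_{i\in\mathbb Z}$ under which $Z\sim\mu$ and, with $Y$ defined
by \eqref{eq:channel} for all $i$,
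\begin{equation}\label{eq:causal}
X_0\text{ is independent of }Z\text{ given }(X_{<0},Y_{<0}).
\end{equation}
Thus every input is drawn from one time-invariant kernel
$p(x_i|x_{<i},y_{<i})$. The input is \emph{Markov} if this kernel depends
only on the last $k$ inputs and outputs, for some finite $k$. Put
\[
I(\nu)=\lim_{n\to\infty}\frac1n I(X^n\to Y^n),\qquad
\Cst=\sup_\nu I(\nu).
\]

Our first two results hold for every stationary ergodic noise.

\begin{theorem}\label{thm:markov}
The feedback capacity is the supremum of $I(\nu)$ over stationary Markov
inputs $\nu$.
\end{theorem}

\begin{theorem}\label{thm:help}
The supremum defining $\Cst$ is attained, and
\[
\Cfb\le\Csc\le\Cst=\Ch .
\]
\end{theorem}

The main result says when these inequalities are equalities. We measure
the memory of the noise by its predictive information~\cite{BNT},
\[
J_n=I(Z_{\le0};Z^n)=H(Z^n)-nh(Z),
\]
where $h$ denotes entropy rate. A \emph{description} of a channel consists
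of $g$ and of programs that compute the probabilities $\mu(z^n)$ and the
rate $h(Z)$ to any accuracy.

\begin{theorem}\label{thm:below}
Suppose that $\liminf_n J_n/\log n<1$, or that the noise is absolutely
regular ($\beta$-mixing). Then, for every $m$ and $g$,
\[
\Cfb=\Csc=\Cst=\Ch .
\]
A single algorithm computes $\Cfb$ to any given accuracy from a
description of any such channel.
\end{theorem}

\begin{theorem}\label{thm:at}
\textup{(a)} For every $\Gamma$ there is a channel $Y_i=g(X_i,Z_i)$ with
mixing noise such that $J_n/\log n\to1$ and $\Csc>\Gamma\,\Cfb$.

\textup{(b)} No algorithm computes $\Cfb$ to within one nat from
descriptions of channels $Y_i=g(X_i,Z_i)$ with mixing noise and
$J_n\le(1+o(1))\log n$, even for a suitable fixed $g$.
\end{theorem}

Theorem~\ref{thm:below} covers all ergodic hidden Markov noise, for which
$J_n$ is bounded. It also covers long-range dependent noise. For example,
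the fractionally integrated Gaussian process of order $d\in(0,1/2)$ has
partial correlations $d/(k-d)$~\cite{Hosking}. Hence its predictive
information is asymptotic to $(d^2/2)\log n$, and the theorem applies to
every quantization of it. The failures in Theorem~\ref{thm:at} are not
caused by periodicity, since the noise there is even isomorphic to a
Bernoulli shift.

The threshold has a simple explanation. A stationary input has been
running forever, and its past may hold information about the noise that it
uses in order to keep learning more. An encoder that starts at time $1$ has
no such past, but it can guess one. Roughly, the guess is good for $n$
steps with probability $e^{-J_n}$, and its expected useful life is
$\sum_n e^{-J_n}$. If this sum diverges, an encoder that guesses again
after each failure is right almost all of the time. If the sum converges,
the information in the infinite past can be out of reach.

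Several ingredients come from elsewhere. Stationary solutions that carry
information from time $-\infty$ are known from Tsirelson's
equation~\cite{Tsirelson}. Divergent sums of this kind occur in the theory
of chains with infinite memory~\cite{Berbee,CFF}, and the threshold
resembles the one in $1/r^2$ percolation~\cite{AN}. Our converse
conditions on correct decoding, as in~\cite{GuEffros,TW}. Our example
borrows key hierarchies~\cite{WGL} and the coset masks of Ozarow and
Wyner~\cite{OW} from cryptography.

Section~\ref{sec:prelim} collects the lemmas we need.
Section~\ref{sec:help} proves the coding theorem for stationary inputs.
Section~\ref{sec:restart} gives the restart argument, and
Section~\ref{sec:example} constructs the channels of
Theorem~\ref{thm:at}.

\section{Preliminaries}\label{sec:prelim}

Replacing $Z_i$ by $Z_{i-m}^i$ leaves the channel and its stationary
inputs unchanged. It alters $J_n$ by at most $m\log|\mathcal Z|$, and it
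preserves absolute regularity and descriptions. We therefore assume that
$Y_i=g(X_{i-m}^i,Z_i)$. We also assume $|\mathcal X|\ge2$, since otherwise
all capacities vanish. The chain rule gives
\begin{equation}\label{eq:dir}
I(X^n\to Y^n)=\sum_{i=1}^nH(X_i|X^{i-1},Y^{i-1})-H(X^n|Y^n).
\end{equation}

\subsection{Predictive Information}

Let $L_n=\mu(Z^n|Z_{\le0})/\mu(Z^n)$, so that $\E\log L_n=J_n=o(n)$.

\begin{lemma}\label{lem:L}
For every $\delta>0$, $\Pr(L_n\le e^{\delta n})\to1$. Under either
hypothesis of Theorem~\ref{thm:below}, there is a $\gamma<1$ such that
\begin{equation}\label{eq:S}
\limsup_{n\to\infty}\Pr(L_n\le n^\gamma)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $L_n$ is a likelihood ratio, $\Pr(L_n\le e^{-u})\le e^{-u}$. Hence
$\E(\log L_n)^+\le J_n+1$ and $\Pr(\log L_n>u)\le(J_n+1)/u$ for $u>0$.
This proves the first claim. It also proves \eqref{eq:S} whenever
$\liminf J_n/\log n<\gamma<1$.

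Now suppose that the noise is absolutely regular. Choose $d$ so that the
joint law of $(Z_{\le0},Z_{>d})$ is within $1/8$ of the product law in
total variation. Then $L'=\mu(Z_{d+1}^n|Z_{\le0})/\mu(Z_{d+1}^n)$ exceeds
$2$ with probability at most $1/4$. Moreover,
$L_n\le L'/\mu(Z^d|Z_{d+1}^n)$, and the denominator is below
$|\mathcal Z|^{-d}/4$ with probability at most $1/4$. So
$L_n\le8|\mathcal Z|^d$ with probability at least $1/2$.
\end{proof}

\subsection{Stationary Inputs}

For a stationary law $\nu$ of $(X,Z)$ with $Z\sim\mu$, define
\begin{align*}
F_\ell(\nu)&=\frac1\ell\bigl(H(Y^\ell)+H(Z^\ell|X^\ell,Y^\ell)\bigr)-h(Z),\\
D_\ell(\nu)&=\sum_{j=1}^\ell I(X_j;Z^\ell|A_j),
\qquad\text{where } A_j=(X_{1-m}^{j-1},Y^{j-1}).
\end{align*}
Both are continuous functions of finite-dimensional marginals.

\begin{lemma}\label{lem:rate}
If $\nu$ is a stationary input, then $X_{\le0}\to Z_{\le0}\to Z_{>0}$ is a
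Markov chain, and
\begin{equation}\label{eq:rate}
I(\nu)=H(X_0|X_{<0},Y_{<0})-\lim_{\ell\to\infty}\frac1\ell H(X^\ell|Y^\ell)
=\inf_\ell F_\ell(\nu).
\end{equation}
\end{lemma}

\begin{proof}
Let $a=H(X_0|X_{<0},Y_{<0})$. By \eqref{eq:causal},
$a=H(X_0|X_{<0},Z_{<0})=H(X_0|X_{<0},Z)$. Pinsker's formula~\cite{Glasner}
states that $h(X,Z)=h(Z)+H(X_0|X_{<0},Z)$ for every stationary pair with
finite alphabets. Thus $h(X,Z)=h(Z)+a$. The chain rule gives
$h(X,Z)=a+H(Z_0|Z_{<0},X_{\le0})$, so the last term equals $h(Z)$. Hence
\[
H(Z^n|Z_{\le0},X_{\le0})\ge\sum_{i=1}^nH(Z_i|Z_{<i},X_{\le i})
=nh(Z)=H(Z^n|Z_{\le0}),
\]
which is the Markov property. The first equality in \eqref{eq:rate}
follows from \eqref{eq:dir}. Substituting $a=h(X,Z)-h(Z)$ gives
$I(\nu)=h(Y)+h(X,Z)-h(X,Y)-h(Z)=\lim F_\ell$. This limit is an infimum by
subadditivity.
\end{proof}

\begin{lemma}\label{lem:defect}
Let $(X_{1-m}^\ell,Z^\ell)$ have any law, with $Y_j=g(X_{j-m}^j,Z_j)$.
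Suppose that a random variable $S$ determines $X_{1-m}^0$ and that
$I(X_j;Z^\ell|S,A_j)=0$ for $1\le j\le\ell$. Then $D_\ell\le I(S;Z^\ell)$.
\end{lemma}

\begin{proof}
Since $Y_j$ is a function of $(A_j,X_j,Z^\ell)$,
\[
I(S;Z^\ell|A_{j+1})\le I(S;Z^\ell|A_j,X_j)
=I(S;Z^\ell|A_j)-I(X_j;Z^\ell|A_j).
\]
Sum over $j$ and use $I(S;Z^\ell|A_1)\le I(S;Z^\ell)$.
\end{proof}

\begin{lemma}\label{lem:closed}
A stationary law $\nu$ with $Z\sim\mu$ is a stationary input if and only
if $D_\ell(\nu)\le J_\ell$ for all $\ell$. Consequently the supremum
defining $\Cst$ is attained.
\end{lemma}

\begin{proof}
For a stationary input, apply Lemma~\ref{lem:defect} with
$S=(X_{\le0},Y_{\le0})$. By Lemma~\ref{lem:rate}, $I(S;Z^\ell)\le J_\ell$.

Conversely, fix $k$. For $k<j\le\ell-k$, the $j$th term of $D_\ell$ is at
least $I(X_0;Z_{-k}^k|X_{1-m-j}^{-1},Y_{1-j}^{-1})$. As $j\to\infty$, this
tends to $I(X_0;Z_{-k}^k|X_{<0},Y_{<0})$. Since $D_\ell\le J_\ell=o(\ell)$,
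the limit is zero, and \eqref{eq:causal} follows.

The stationary inputs therefore form a weakly compact set. On this set
$I=\inf F_\ell$ is upper semicontinuous.
\end{proof}

\subsection{Runs from a Virtual Past}

Fix a stationary input $\nu$, an everywhere defined version $p$ of its
kernel, and a number $c<I(\nu)$. By \eqref{eq:rate}, there are an integer
$\ell$ and a strictly positive kernel $Q(x^\ell|y^\ell)$ such that the
\emph{score}
\[
r_i=H\bigl(p(\cdot|X_{<i},Y_{<i})\bigr)
+\frac1\ell\log Q(X_{i-\ell+1}^i|Y_{i-\ell+1}^i)
\]
has mean greater than $c$. Let $B$ bound the absolute value of each of the
two terms.

Let $\bar r=\lim\frac1n\sum_{i=1}^nr_i$ and $\mathcal I=\{\bar r>c\}$. Then
$\nu(\mathcal I)>0$. The backward averages have the same limit, so $\bar r$
is a function of $(X_{\le0},Z_{\le0})$. Also, \emph{the event $\mathcal I$
is independent of $Z$}. Indeed, the law of $Z$ given $\mathcal I$ is
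stationary and absolutely continuous with respect to the ergodic law
$\mu$, so it equals $\mu$.

A \emph{virtual past} is a value $\xi=(x_{\le0},y_{\le0})$ of
$\Xi=(X_{\le0},Y_{\le0})$. We write $\nu_-$ for the law of $\Xi$. To make a
\emph{run} from $\xi$, the encoder first sends $x_{1-m}^0$ and ignores the
outputs. The run then begins. The encoder appends the actual inputs and
outputs to $\xi$, draws each input from $p$ applied to this hybrid
sequence, and computes scores from the same sequence.

The law of the first $n$ steps of a run depends only on $\xi$ and on the
noise $z^n$ met during those steps. By \eqref{eq:causal}, it is also the
conditional law of $(X^n,Y^n)$ under $\nu$, given $(X_{\le0},Z)$, when
$\Xi=\xi$ and $Z^n=z^n$.

\begin{lemma}\label{lem:change}
For measurable $f\ge0$, $t>0$, and $\mu(z^n)>0$,
\[
\E_\nu\bigl[f(\Xi)\,1\{L_n\le t\}\bigm|Z^n=z^n\bigr]\le t\int f\,d\nu_- .
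\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rate}, conditioning on $Z^n=z^n$ multiplies the law of
$(X_{\le0},Z_{\le0})$ by the density $\mu(z^n|Z_{\le0})/\mu(z^n)=L_n$.
\end{proof}

\begin{lemma}\label{lem:score}
Let $\Omega$ be independent of the noise. Consider a strategy of length $N$
that consists of runs and of other slots. Suppose that the virtual pasts,
the decisions to start and end runs, and the inputs in the other slots are
functions of $\Omega$ and of the past inputs and outputs. Then
\[
NC_N\ge\E\bigl[\text{total score of the runs}\bigr]
-B\,\E\bigl[\ell\cdot\#\text{runs}+\#\text{other slots}\bigr]-O(1).
\]
The same holds for a channel whose output has a further component besides
$Y$.
\end{lemma}

\begin{proof}
For each value of $\Omega$ the strategy is a causally conditioned
distribution, so $NC_N\ge I(X^N\to Y^N|\Omega)$. Apply \eqref{eq:dir}. A
slot in a run contributes to the sum the mean of the first term of its
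score. Splitting $[1,N]$ into blocks of length $\ell$ and averaging over
the $\ell$ offsets gives
\[
H(X^N|Y^N,\Omega)\le-\frac1\ell\sum_{i=\ell+m}^N
\E\log Q(X_{i-\ell+1}^i|Y_{i-\ell+1}^i)+O(1).
\]
From the $\ell$th slot of a run onward, the actual window in this sum is
the window used in the score. Every remaining slot costs at most $B$. A
further output component can only reduce the conditional entropy.
\end{proof}

\section{A Coding Theorem for Stationary Inputs}\label{sec:help}

We now prove Theorem~\ref{thm:help}. The inequality $\Cfb\le\Csc$ is
immediate, and attainment was shown in Lemma~\ref{lem:closed}.

\medskip\noindent\emph{Converse.}
Take codes of rate $R$ and unbounded lengths $n$, with help $V$ taking
$e^{o(n)}$ values and with $\Pr(\hat W=W)\ge\epsilon>0$. Such codes exist
if $R<\Csc$ or $R<\Ch$. We show that $R\le\Cst$.

Condition on the event $\{\hat W=W\}$. All entropies below refer to the
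conditioned law, whose density with respect to the original law is at most
$1/\epsilon$. The message is now a function of $(Y^n,V)$, and
$H(W)\ge nR-\log(1/\epsilon)$. If there are $M$ messages, then
\[
H(W,Z^n)\ge\log M-\E\log\mu(Z^n)-\log(1/\epsilon).
\]
The Shannon--McMillan theorem holds in $L^1$, and the density is bounded.
Therefore
\begin{equation}\label{eq:noise}
H(Z^n|W,V)\ge nh(Z)-o(n).
\end{equation}

Let $T$ be an independent time, uniform on $\{m,\dots,n\}$. Pass to a
subsequence along which all finite-dimensional laws of
$(X_{T+j},Z_{T+j})_j$ converge. The limit $\nu$ is stationary. By the mean
ergodic theorem and the density bound, its noise marginal is $\mu$.

Fix $\ell$ and let $S=(T,W,V,Z^T)$. By \eqref{eq:noise} and the chain rule,
$H(Z_{T+1}^{T+\ell}|S)\ge\ell h(Z)-o(1)$. Hence
$I(S;Z_{T+1}^{T+\ell})\le J_\ell+o(1)$. Each input after time $T$ is a
function of $S$ and of the outputs since time $T$. So
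Lemma~\ref{lem:defect} applies and gives $D_\ell(\nu)\le J_\ell$. (The
event $T>n-\ell$ has vanishing probability and may be discarded.) By
Lemma~\ref{lem:closed}, $\nu$ is a stationary input.

Given $(W,V)$, the sequence $Y^n$ is a function of $Z^n$, and $X^n$ is a
function of $Y^n$. Thus
\begin{align*}
nR-o(n)&\le H(Y^n)-H(Y^n|W,V)\\
&=H(Y^n)-H(Z^n|W,V)+H(Z^n|W,V,X^n,Y^n)\\
&\le H(Y^n)+H(Z^n|X^n,Y^n)-nh(Z)+o(n).
\end{align*}
Split into blocks of length $\ell$, average over the offsets, and use the
concavity of conditional entropy. This gives $R\le F_\ell(\nu)$ for every
$\ell$. Hence $R\le I(\nu)\le\Cst$.

\medskip\noindent\emph{Achievability.}
Fix a stationary input $\nu$, a number $c<I(\nu)$, and $\delta>0$. Let
$\phi_n(\xi,z^n)$ be the expected average score of a run of $n$ steps.
Under $\nu$, $\phi_n(\Xi,Z^n)$ is the conditional mean of
$\frac1n\sum_{i\le n}r_i$ given $(X_{\le0},Z)$. It therefore converges to
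$\bar r$ in $L^1$. By Lemma~\ref{lem:L} and the independence of
$\mathcal I$ and $Z$,
\[
\nu\bigl(\phi_n>c,\ L_n\le e^{\delta n/2}\bigm|Z^n=z^n\bigr)
\ge\nu(\mathcal I)/2
\]
on a set of $z^n$ whose probability tends to one. For such $z^n$,
Lemma~\ref{lem:change} shows that a virtual past drawn from $\nu_-$ has
$\phi_n>c$ with probability at least $e^{-\delta n/2}\nu(\mathcal I)/2$.
Draw $\lfloor e^{\delta n}\rfloor$ virtual pasts independently. Then there
is a fixed list whose best entry, with index $\kappa(Z^n)$, has expected
average score at least $c-o(1)$.

Divide time into periods of length $n+m+1$ or $n+m+2$, with equal
probabilities, by a stationary renewal process independent of $Z$. Each
period consists of one announcement slot, then $m$ slots, then $n$ working
slots, and possibly one spare slot. Append to the noise and to the output
of the announcement slot the index $\kappa$ for the noise of the working
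slots.

The renewal process is mixing, so the enlarged noise is ergodic and
\eqref{eq:kim} applies to the enlarged channel. In each period, make a run
of $n$ steps from the announced virtual past. By Lemma~\ref{lem:score}, the
enlarged channel has capacity at least $(cn-o(n))/(n+m+2)$.

Given a code for the enlarged channel, fix a realization of the periods for
which the error probability is at most its average. Let $V$ be the list of
announcements. Its rate is asymptotically at most $\delta$. Letting
$n\to\infty$ and then $\delta\to0$ gives $\Ch\ge c$. \qed

\section{Proofs of Theorems~\ref{thm:markov} and~\ref{thm:below}}
\label{sec:restart}

Both theorems depend on the following lemma.

\begin{lemma}\label{lem:restart}
Let $\nu$ be a stationary input. If $\nu$ is Markov, or if the noise
satisfies \eqref{eq:S} for some $\gamma<1$, then $I(\nu)\le\Cfb$.
\end{lemma}

\begin{proof}
Fix $0<c<I(\nu)$. For a constant $K$, stop a run at the first step $\tau$
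with $\sum_{i\le\tau}(r_i-c)<-K$. On $\mathcal I$ these partial sums are
bounded below, so $\nu(\mathcal I\cap\{\tau<\infty\})\to0$ as
$K\to\infty$. Let $\pi_n(z)$ be the probability that $\tau>n$ in a run
that meets the noise $z_1,z_2,\dots$ and whose virtual past is drawn from
$\nu_-$.

\medskip\noindent\emph{The life of a run.}
We claim that for a suitable $K$,
\begin{equation}\label{eq:life}
\mu\Bigl\{z:\sum_n\pi_n(z)=\infty\Bigr\}>0 .
\end{equation}
Suppose first that \eqref{eq:S} holds. Since $L_n$ is independent of
$\mathcal I$, we can choose $K$ and $\delta>0$ so that
$\nu(\tau>n,\,L_n\le n^\gamma)\ge2\delta$ for infinitely many $n$. By
Lemma~\ref{lem:change},
\[
\pi_n(z)\ge n^{-\gamma}\,\nu(\tau>n,\,L_n\le n^\gamma\mid Z^n=z^n).
\]
For each of these $n$, we thus have $\pi_n(z)\ge\delta n^{-\gamma}$ on a
set of measure at least $\delta$. So, on a set of measure at least
$\delta$, this holds for infinitely many $n$. Since
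$\sum_j\pi_j\ge n\pi_n$, we obtain \eqref{eq:life}.

Suppose next that $\nu$ is Markov. A run then depends on its virtual past
only through a finite window. If $\alpha$ is the least positive probability
of such a window, then $\pi_n(z)\ge\alpha\,\nu(\tau>n|Z^n=z^n)$. Choose $K$
with $\nu(\tau=\infty)>0$ and conclude as before.

\medskip\noindent\emph{The strategy.}
The encoder performs a sequence of \emph{trials}. In a trial it waits for
$G$ slots, where $\Pr(G=j)=2^{-j-1}$ for $j\ge0$. It then draws a virtual
past from $\nu_-$ and makes a run until $\tau$. All waiting times and
virtual pasts are independent, and together they form $\Omega$.

Given the noise, the law of the duration of a trial depends only on the
noise that follows its start. Let $e_n(z)$ be the mean of the minimum of
this duration and $n$. By ergodicity, almost every $z$ enters the set in
\eqref{eq:life} after some number of shifts that is at least $m$. The wait
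has positive probability of matching that number. Hence
$e_n(z)\uparrow\infty$ almost surely.

\medskip\noindent\emph{The number of trials.}
Let $s_t$ be the conditional probability, given $Z$, that a trial starts
just after time $t$. Trials do not overlap, so
$\sum_{t<N}s_t\,e_n(Z_{>t})\le N+n$. For every $u>0$, the expected number
of trials started by time $N$ is therefore at most
\[
\frac{N+n}{u}+N\,\mu(e_n<u).
\]
Divide by $N$, and let $N$, then $n$, then $u$ tend to infinity. The
expected number of trials is $o(N)$.

\medskip\noindent\emph{The rate.}
Each trial has on average $m+1$ slots outside its run. By the stopping
rule, the first $j$ steps of a run have total score at least
$cj-K-2B-c$, for every $j\le\tau$. Lemma~\ref{lem:score} now gives
$NC_N\ge cN-o(N)$. Thus $\Cfb\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
By Lemma~\ref{lem:restart}, no Markov input has a rate above $\Cfb$. For
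the other direction, take $p(x^n\|y^{n-1})$ attaining $C_n$. Name two input
symbols $0$ and $1$, and choose $s=O(\log n)$ with $2^{s-1}\ge n^3$.

Consider the words $0^s1v1$ with $v\in\{0,1\}^{s-1}$. No such word can
overlap a shifted copy of itself. The block $X^n$ contains at most $n$ of
them, so one of them, the \emph{marker}, occurs with probability at most
$n^{-2}$. Modify $p$ so that it sends a different symbol whenever the next
input would complete the marker. The law of $(X^n,Y^n)$ changes by at most
$n^{-2}$ in total variation. The directed information is a signed sum of
$4n$ entropies, each of which changes by $O(1/n)$. So it is still at least
$nC_n-O(1)$.

Now send markers and blocks alternately, with a uniform phase independent
of the noise. Use the modified strategy afresh in each block, treating the
first $m$ outputs of the block as blank. The marker occurs only in its
designated places, so the last two periods of inputs determine the phase.
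This is therefore a stationary Markov input $\nu$.

In \eqref{eq:dir}, the sum is additive over blocks and the conditional
entropy is subadditive, up to the bounded entropy of the phase. Hence
$I(\nu)\ge(nC_n-O(1))/(n+2s+1)$, which tends to $\Cfb$.
\end{proof}

The same bound holds when this input is started at time $1$ with a marker.
So a time-invariant Markov rule is also asymptotically optimal in the
maximizations~\eqref{eq:kim} themselves.

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Lemmas~\ref{lem:L} and~\ref{lem:restart} give $\Cst\le\Cfb$, and the
equalities follow from Theorem~\ref{thm:help}.

Each $C_n$ is computable, so \eqref{eq:kim} provides lower bounds that
converge to $\Cfb$. For upper bounds, fix a rational $c$. Let
$\mathcal K_\ell$ be the set of shift-consistent laws of
$(X_{1-m}^\ell,Z_{1-m}^\ell)$ that have noise marginal $\mu$ and satisfy
$D_j\le J_j$ and $F_j\ge c$ for all $j\le\ell$. By Lemmas~\ref{lem:rate}
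and~\ref{lem:closed} and compactness, $\Cst<c$ if and only if some
$\mathcal K_\ell$ is empty.

The constraints are continuous functions on a simplex, computable from the
description. If $\mathcal K_\ell$ is empty, a fine enough grid certifies
this. So we can enumerate all rationals above $\Cst=\Cfb$. The algorithm
runs both searches until the bounds are close enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:at}}\label{sec:example}

In the channel below, data pass only when the encoder presents a key. Each
key is readable with the key one level above it, and there is no top level.
An encoder with an infinite past can know all the keys. An encoder that
starts at time $1$ must guess, or else gamble on one of a sparse family of
doors.

\subsection{The Channel}

Let $q\ge3$ be prime, let $\F$ be the field with $q$ elements, and for
$k\ge0$ put
\[
n_k=q^{k(k+1)/2},\qquad \lambda_k=k+\lceil\sqrt k\,\rceil+1,\qquad
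w_k=q^{\lambda_k}.
\]
A set $\mathcal G$ of levels will be chosen later. It will satisfy
\begin{equation}\label{eq:G}
\sum_{k\in\mathcal G}\lambda_kw_k/n_k\le1/q .
\end{equation}

Time is divided into \emph{frames}, indexed by $i\in\mathbb Z$, whose random
choices are independent. Frame $i$ has a level $\Lambda_i\ge0$ with
$\Pr(\Lambda_i\ge k)=1/n_k$, and a uniform \emph{side symbol} $S_i\in\F$.
For each $k\le\Lambda_i$, it draws a uniform \emph{key} of level $k$ from
$\F^{\lambda_k}$. This key is \emph{current} until the next key of its
level is drawn.

A frame $i$ whose level $k$ lies in $\mathcal G$ is a \emph{door} with
probability $q^{-2}$. The \emph{window} of this door consists of the frames
$i-w_k,\dots,i-1$. We label them, in a fixed order, by all the vectors
$v_j\in\F^{\lambda_k}$. The door \emph{owns} those frames of its window
that lie in the window of no earlier door. Its \emph{mask} is
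\[
K+\sum_{j\text{ owned}}S_jv_j,
\]
where $K$ is its key of level $k$.

A frame of level $k$ consists of the following slots, in order.
\begin{enumerate}
\item One \emph{idle} slot, present with probability $1/2$.
\item $k$ \emph{counter} slots.
\item $1+\lambda_k$ \emph{public} slots. They show $1$ and the mask if the
frame is a door, and zeros otherwise.
\item For $j=k,k-1,\dots,0$, and for each symbol $\sigma$ of the new key of
level $j$, a \emph{row} of $\lambda_{j+1}$ \emph{lock} slots. The password
of the row is the current key of level $j+1$.
\item One \emph{data} slot, whose password is the key of level $0$.
\end{enumerate}
The noise symbol of a slot is $(\text{type},a,b,u)$ with $a,b,u\in\F$.
Unused entries are zero. In a public slot, $b$ is the symbol shown. In a
row, the entries $a$ spell the password, the entries $b$ are uniform
subject to having sum $\sigma$, and the entries $u$ are independent and
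uniform. In the data slot of frame $i$, $a$ is the password and $b=S_i$.

The input is a pair $(x,d)\in\F\times\{0,1,\dots,M\}$. The output is the
type of the slot together with
\[
\begin{cases}
b&\text{in an idle, counter, or public slot},\\
b+(x-a)u&\text{in a lock slot},\\
b&\text{in a data slot with $d=0$ (a \emph{probe})},\\
d&\text{in a data slot with $d\ge1$ and $x=a$ (a \emph{delivery})},\\
\text{an erasure}&\text{in any other data slot}.
\end{cases}
\]
Delivered symbols are distinct from the elements of $\F$. The outputs tell
the encoder the layout of each complete frame before its first row.

The length of a frame has finite moments of all orders. Its mean $\theta$
depends only on $q$. We make the noise stationary in the usual way: frame
$0$ contains time $1$, its law is biased by its length, and time $1$ is
placed uniformly in it.

The choices of the current frame and the position within it form an
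irreducible, aperiodic, positive recurrent Markov chain. The noise is a
stationary coding of this chain. It is therefore mixing, and indeed
isomorphic to a Bernoulli shift~\cite{Ornstein}.

\begin{lemma}\label{lem:J}
$J_n\le(1+o(1))\log n$, uniformly over all $\mathcal G$ satisfying
\eqref{eq:G}.
\end{lemma}

\begin{proof}
The choices of frames $1,\dots,n$ are independent of $Z_{\le0}$. Given
these choices, $Z^n$ is determined by the following three items, so $J_n$
is at most the sum of their conditional entropies.

The first is the noise in frame $0$ from time $1$ onward. Its entropy is
bounded.

The second consists of the masks of the doors in frames $1,\dots,n$ whose
windows reach frame $0$. Their expected total length is bounded by
\eqref{eq:G}.

The third consists of the keys current in frame $0$ at levels up to
$1+\max_{1\le i\le n}\Lambda_i$. Their entropy is at most
\[
\Bigl(1+\sum_{k\ge1}\lambda_k\min\{1,n/n_{k-1}\}\Bigr)\log q .
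\]
Let $k_0$ be least with $n_{k_0}\ge n$. The sum is
$k_0^2/2+O(k_0^{3/2})$, and $(k_0^2/2)\log q\sim\log n$.
\end{proof}

\subsection{Deliveries Are Rare}

\begin{lemma}\label{lem:rare}
There is an absolute constant $A$ with the following property. If
$\mathcal G$ is empty, or is a sufficiently sparse infinite set, then along
some sequence $N\to\infty$ every randomized feedback encoder makes at most
$AN/q$ deliveries in frames $1,\dots,N$ on average.
\end{lemma}

\begin{proof}
We let the encoder start at the beginning of frame $0$, which can only help
it. The \emph{schedule} consists of the levels, the idle slots, the door
indicators, and the position of time $1$.

A row or data slot is a \emph{hit} on its password if its inputs $x$ spell
that password. A door is \emph{open} if the labels of the frames that it
owns and that were not probed fail to span $\F^{\lambda_k}$. A key drawn in
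a frame $i\ge0$ is \emph{exposed} if one of the rows carrying its symbols
is a hit, or if it is the key in the mask of an open door. Keys drawn
earlier are not exposed.

\medskip\noindent\emph{Guessing.}
Condition on the schedule and on all keys. Given the past inputs and
outputs, each output of a row is uniform, except for the last output of a
hit. To see this, note that all but the last of the entries $b$ are
independent and uniform, and that a wrong input hides one entry completely.
A probe returns a fresh uniform symbol. The mask of a door that is not open
is uniform as well, because the unprobed side symbols that it owns are used
nowhere else.

Thus a key $K$ affects the conditional law of the outputs only through a
hit on $K$ or through the exposure of $K$. Consider a modified experiment
in which the outputs in these cases are generated as though there had been
no hit and no open door. Its inputs are independent of $K$. The two
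experiments can be coupled to agree until the first such case occurs.
Hence, given the schedule, the probability that a key of level $k$ is hit
by frame $i$ without being exposed is at most $q^{-\lambda_k}$ times the
number of its uses as a password in frames $0,\dots,i$.

Fix $i\ge1$. The key of level $0$ in frame $i$ is used once. For $k\ge1$,
the key of level $k$ current in frame $i$ is used $\lambda_{k-1}$ times in
each frame of level at least $k-1$ during its life. Such a frame has level
at least $k$ with probability $q^{-k}$. Counting backward from $i$, and
allowing one more for frame $0$, the expected number of these frames is at
most $q^k+1$. So the probability that some key current in frame $i$ has
been hit by then without being exposed is at most
\begin{equation}\label{eq:luck}
\frac1q+\sum_{k\ge1}\lambda_{k-1}(q^k+1)q^{-\lambda_k}=O(1/q).
\end{equation}

A delivery in frame $i$ is a hit on the key of level $0$. If a current key
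is exposed through one of its rows, then the current key of the next level
has been hit. Current keys of high enough level predate frame $0$. So,
outside the event bounded in \eqref{eq:luck}, a delivery in frame $i$
implies that some current key is in the mask of an open door. This proves
the lemma when $\mathcal G$ is empty.

\medskip\noindent\emph{Doors of one level.}
Now let $\mathcal G=\{k_1<k_2<\cdots\}$ and $c_j=w_{k_j}/q$. Take $N=c_J$
for a large integer $J$. Partition $[1,N]$ into \emph{$j$-cells} of $c_j$
consecutive frames, for each $j\le J$. These partitions are nested.

Call a frame in $[1,N]$ \emph{marked} if it is probed or lies in the window
of a door in $[1,N]$. Call a cell \emph{dense} if at most a fraction
$1/(q-1)$ of it is unmarked. Let $\mathcal D_j$ be the union of the dense
$j$-cells. Let $U_j$ be the set of frames in $[1,N]$ whose current key of
level $k_j$ is in the mask of an open door.

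We claim that for $j<J$ and every $(j+1)$-cell $I$,
\begin{equation}\label{eq:cell}
\E\Bigl(|U_j\cap I|-\frac1q|\mathcal D_j\cap I|\Bigr)^+\le\delta_j|I| ,
\end{equation}
where $\delta_j$ depends only on $q$, $k_j$, and $c_{j+1}$, and tends to
zero as $c_{j+1}\to\infty$.

Write $k=k_j$. Let $\chi_i$ indicate that all but at most $c_j$ of the
frames $i-w_k,\dots,i-1$ were probed or lie in windows of doors before
frame $i$. It is determined before frame $i$. A proper subspace contains at
most $w_k/q=c_j$ labels, so an open door of level $k$ in frame $i$ forces
$\chi_i=1$.

Suppose that $\chi_i=1$ and that these $w_k$ frames lie in $I$. They
contain at least $q-1$ whole $j$-cells, and one of these must be dense. A
$j$-cell lies in at most $w_k=qc_j$ such windows. Therefore
\begin{equation}\label{eq:count}
\sum_{i\in I}\chi_i\le w_k+q|\mathcal D_j\cap I| .
\end{equation}

Let $T_i$ be the lifetime, in frames, of the level-$k$ key of frame $i$ if
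that frame is a door of level $k$. Let $T_i=0$ otherwise. Then $T_i$ is
independent of everything before frame $i$, and $\E T_i\le q^{-2}$. Put
$V_i=\chi_i(T_i-\E T_i)$.

For $i<i'$, consider the event that some frame strictly between $i$ and
$i'$ has level at least $k$. On this event $V_i$ is determined before frame
$i'$, so the event contributes zero to $\E V_iV_{i'}$. The probability of
its complement decays geometrically in $i'-i$, and $T_i$ has a finite
fourth moment. By H\"older's inequality,
$\E(\sum_{i\in I}V_i)^2=O(|I|)$, with a constant that depends only on $q$
and $k$.

Finally, $|U_j\cap I|$ is at most $\sum_{i\in I}\chi_iT_i$ plus the
remaining life of the key inherited at the start of $I$. That remaining
life has mean at most $n_k$. Together with \eqref{eq:count}, this bounds
the left side of \eqref{eq:cell} by $n_k+w_k+O(|I|^{1/2})$, which proves
the claim.

Choose the levels $k_j$ successively so that \eqref{eq:G} holds and
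$\sum_j\delta_j\le1/q$.

\medskip\noindent\emph{Doors of all levels.}
Let $\mathcal D_{>j}=\bigcup_{j<j'<J}\mathcal D_{j'}$, and write
$\mathcal D=\mathcal D_{>0}$. The complement of $\mathcal D_{>j}$ in
$[1,N]$ is a union of $(j+1)$-cells. So \eqref{eq:cell} gives
\[
\E|U_j\setminus\mathcal D_{>j}|
\le\frac1q\,\E|\mathcal D_j\setminus\mathcal D_{>j}|+\delta_jN .
\]
The sets $\mathcal D_j\setminus\mathcal D_{>j}$ are disjoint. Summing over
$j<J$, we obtain
\[
\E\Bigl|\bigcup_{j<J}U_j\setminus\mathcal D\Bigr|\le 2N/q .
\]
The maximal dense cells are disjoint, so $\mathcal D$ contains at most
$N/(q-1)$ unmarked frames. By \eqref{eq:G}, the expected number of frames
that are marked but not probed is at most $N/q$. A probed frame has no
delivery. Lastly, since $N/n_{k_J}\to0$, the probability that one of the
frames $0,\dots,N$ has level at least $k_J$ tends to zero. Adding
\eqref{eq:luck} to these bounds proves the lemma.
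\end{proof}

Take $N$ as in Lemma~\ref{lem:rare}, and let $n=\lfloor\theta N/2\rfloor$.
With probability tending to one, the first $n$ slots lie in frames
$0,\dots,N$. Apart from the value of a delivered symbol, an output takes at
most $6q$ values. Since $I(X^n\to Y^n)\le H(Y^n)$, \eqref{eq:kim} gives
\begin{equation}\label{eq:upper}
\Cfb\le\log(6q)+\frac{2A}{q}\cdot\frac{\log M}{\theta}.
\end{equation}

\subsection{Failure of the Strong Converse}

Let $\mathcal G$ be infinite and as in Lemma~\ref{lem:rare}. For
$k\in\mathcal G$, put $N=n_k$ and $n=\lceil2\theta N\rceil$. The message
consists of $\lfloor N/2\rfloor$ symbols from $\{1,\dots,M\}$.

The encoder probes every frame until it meets a door of level $k$ whose
window lies after frame $0$. It then knows the side symbols and which
frames the door owns, so it recovers the key from the mask. It presents
this key in the rows that follow, and so learns all keys of lower level.
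It keeps learning their replacements for as long as the key of level $k$ is
current. It sends one message symbol in each data slot until the message is
finished. The decoder lists the deliveries.

Decoding is correct if the following two events occur. First, frames
$0,\dots,N$ fit into $n$ slots. Second, exactly one of the frames
$1,\dots,N$ has level at least $k$, and this frame is a door of level $k$
with index in $(w_k,N/2]$. As $k\to\infty$, the first probability tends to
one and the second tends to $1/(2eq^2)$. Hence
\[
\Csc\ge\frac{\log M}{4\theta}.
\]
Comparing with \eqref{eq:upper}, we get $\Csc>\Gamma\,\Cfb$ by taking first
$q$ and then $M$ large. We may assume that $\Gamma\ge1$.
Theorem~\ref{thm:below} then forces $\liminf J_n/\log n\ge1$, and
Lemma~\ref{lem:J} shows that $J_n/\log n\to1$. This proves part~(a).

\subsection{Failure of Computability}

Take $\mathcal G$ empty, and modify the noise according to a Turing
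machine. If the machine halts at step $k\ge1$, then every frame of level
$k$ shows its key of level $k$, unmasked, in its public slots. The noise
remains mixing, and the proof of Lemma~\ref{lem:J} applies uniformly over
all machines.

A description of the channel can be produced from the machine. To
approximate $\mu(z^n)$, discard the event that one of the frames
$0,\dots,n$ has level above $k$, whose probability is computably small, and
run the machine for $k$ steps. The entropy rate is computable because
$H(Z^n)/n-h(Z)=J_n/n$ has a bound that does not depend on the machine and
is $O(n^{-1}\log n)$.

If the machine never halts, then \eqref{eq:upper} holds. Suppose that it
halts at step $k$. The encoder can then deliver a symbol in every frame
whose current key of level $k$ was drawn in a frame $i\ge1$ of level
exactly $k$. By the ergodic theorem, the fraction of such frames tends to
$1-q^{-k-1}>1/2$. So $\Cfb\ge(\log M)/(2\theta)$.

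Fix $q>8A$, and fix $M$ so large that the two bounds differ by more than
$2$. An approximation of $\Cfb$ to within one nat would then decide whether
the machine halts. This proves part~(b). \qed

\section{Concluding Remarks}

The directed information formula \eqref{eq:kim} can always be restricted to
Markov inputs. Enlarging it to all stationary inputs gives the capacity
with help of vanishing rate. When the predictive information grows like
$\gamma\log n$ with $\gamma<1$, the two agree, and the three properties of
memoryless channels recalled in the introduction all hold. At $\gamma=1$,
the stationary formula, the strong converse, and computability can all
fail.

The loss of computability is caused by feedback. Let $C^0_n$ be the
analogue of $C_n$ without feedback. The nonfeedback capacity is
$C^0=\sup_nC_n^0$~\cite{Kim08}. Split a long input that is independent of
the noise into blocks of length $n$, and discard the first $m$ outputs of
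each block. Conditioning on the earlier noise lowers the conditional
entropy of a block's outputs by at most $J_n$. Hence
\[
C_n^0\le C^0\le C_n^0+\frac{J_n+m\log|\mathcal Y|}{n},
\]
and $C^0$ is computable from a description for every ergodic noise.
Theorem~\ref{thm:at} shows that no such bound holds with feedback.

Our results are limited to finite alphabets and a finite input window.
Continuous alphabets with cost constraints, and channels whose dependence
on past inputs decays but never ends, are not treated. The channel of
Theorem~\ref{thm:at} was also built for the purpose. It would be useful to
know conditions on $g$ that rule out its behavior for all ergodic noise,
and in particular whether such behavior can occur for Gaussian fading with
a band-limited spectrum.

\end{document}
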